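\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\mf}{\mathfrak}
\newcommand{\cu}{\subseteq}
\newcommand{\ra}{\rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CAT}{{\rm CAT(0)}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title[Rigidity of contact graphs via carriers]{Rigidity of contact graphs \\ via intersections of carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

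\begin{abstract}
We give a short proof of Fioravanti's theorem that a $\CAT$ cube complex has the same automorphisms as its contact graph, provided that neither the complex nor its hyperplanes have extremal vertices. It rests on a single lemma: every vertex and every edge is an intersection of hyperplane carriers.

The proof needs local finiteness, but no uniform bound on degrees. A short additional argument covers all finite-dimensional complexes.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ivanov \cite{Iva97}, the curve graph of a non-sporadic surface has no symmetries other than those coming from mapping classes. For a $\CAT$ cube complex $X$, the part of the curve graph is played by Hagen's \emph{contact graph} $\C(X)$ \cite{Hag14,BHS17}. This is the intersection graph of the hyperplane carriers: its vertices are the hyperplanes of $X$, and two of them are adjacent when their carriers meet (equivalently, when no third hyperplane separates them). The action on hyperplanes gives a homomorphism $\iota\colon\aut X\ra\aut\C(X)$, and the cubical counterpart of Ivanov's theorem asks for $\iota$ to be bijective.

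Fioravanti \cite{Fio20} proved that this holds under two local conditions. Following \cite{BFIM}, call a vertex \emph{extremal} when its link is a cone. Hyperplanes are themselves $\CAT$ cube complexes, so the notion applies to their vertices too. We regard $\aut X$ as a subgroup of the symmetric group $S(X^{(0)})$.

\begin{thm*}
Suppose that the $\CAT$ cube complex $X$ is locally finite and that none of its vertices is extremal.
\begin{enumerate}
\item The map $\iota$ is injective. More precisely, $\rho\circ\iota=\id_{\aut X}$ for a homomorphism $\rho\colon\aut\C(X)\ra S(X^{(0)})$.
\item If the hyperplanes of $X$ have no extremal vertices either, then $\iota$ and $\rho$ are mutually inverse isomorphisms between $\aut X$ and $\aut\C(X)$.
\end{enumerate}
\end{thm*}

For uniformly locally finite $X$, this is the main theorem of \cite{Fio20}. As noted there, it applies to the universal cover of the Salvetti complex of every finitely generated right-angled Artin group.

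Our proof is based on the fact that an intersection of carriers is \emph{connected}. If the carriers containing a vertex or an edge have anything else in common, they must therefore share a further edge issuing from it, and this edge is the apex of a cone. So the two hypotheses have the same consequence, in dimensions $0$ and $1$ respectively: each cell is an intersection of carriers. A permutation of the vertices that permutes the carriers then has to preserve edges.

\medskip
The plan of recovering vertices from maximal cliques, and then adjacency from the hyperplanes that two vertices share, is Fioravanti's. The two cases of our Lemma~\ref{key} restate one implication each of \cite[Lemmas~3.3(1) and~3.9(2)]{Fio20}. What is new is their common proof, and the direct passage from them to the Theorem. In \cite{Fio20}, these implications are obtained by separate arguments with separating hyperplanes, the second taking place in the projection to a hyperplane. Cliques are located by a descent on distances to carriers, and the injectivity of $\rho$ is deduced from a full description of its kernel, which is also used there to study Davis complexes. None of these steps is needed here, and halfspaces make no appearance.

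To locate cliques, we apply Helly's lemma to the carriers themselves. This is well known: its conclusion is recorded in \cite{Hag13}, and the argument is spelled out in \cite[Section~2]{Gen26}, for example. It is an instance of the classical duality between Helly and conformal hypergraphs (see e.g.\ \cite{CCGHO}).

\medskip
Since finiteness enters the proof at only one point, it is easy to trade it for a different assumption. The following complement is not used in the proof of the Theorem.

\begin{prop*}
The Theorem remains true with ``finite-dimensional'' in place of ``locally finite''.
\end{prop*}

Remark~\ref{example} shows that one cannot do without both assumptions.

\section{Preliminaries.}

Let $X$ be a $\CAT$ cube complex. We use the following standard facts, for which we refer to \cite{Sag14,Wis12} or, in the language of median graphs, to \cite[Section~2]{Gen26}. Convexity refers to the graph metric on $X^{(1)}$.
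\begin{itemize}
\item The \emph{carrier} $C(\mf{w})$ of a hyperplane $\mf{w}$, i.e.\ the union of the cubes meeting $\mf{w}$, is a convex subcomplex isomorphic to $\mf{w}\times[0,1]$. In particular, each of its vertices lies on an edge dual to $\mf{w}$.
\item (Helly's lemma.) Finitely many convex subcomplexes that meet pairwise have a common vertex.
\item (Flag condition.) Finitely many edges at a vertex that pairwise span squares span a cube. Moreover, $\aut X=\aut X^{(1)}$.
\end{itemize}
We identify vertices, edges and carriers with their vertex sets. An intersection of carriers is convex, so it spans a connected subgraph of $X^{(1)}$. For an edge $e$, we write $C(e)$ for the carrier of the hyperplane dual to $e$.

\medskip
The \emph{link} $\lk v$ of a vertex $v$ is the graph whose vertices are the edges of $X$ at $v$, two being adjacent when they span a square. The \emph{star} $\St_v e$ consists of $e$ and its neighbours in $\lk v$. By the product structure of carriers, edges $e,f$ at $v$ satisfy
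\begin{equation}\label{star}
f\cu C(e)\iff f\in\St_v e\iff e\in\St_v f.
\end{equation}

A graph is a \emph{cone} if some vertex, called an apex, is adjacent to all the others. The hypotheses of the Theorem can be read off from stars:
\begin{enumerate}[(a)]
\item $v$ is extremal if and only if some $\St_v f$ contains all edges at $v$;
\item the midpoint of an edge $e$ at $v$ is extremal in the hyperplane dual to $e$ if and only if $\St_v e\cu\St_v f$ for some edge $f\neq e$ at $v$.
\end{enumerate}
Here (a) is the definition. For (b), note that edges of the hyperplane at the midpoint of $e$ correspond to squares containing $e$, and its squares there to $3$--cubes containing $e$. By the flag condition, the link of the midpoint is thus the subgraph of $\lk v$ induced on the neighbours of $e$. This is a cone with apex $f$ exactly when $f\neq e$ and $\St_v e\cu\St_v f$.

\section{Proof of the Theorem.}\label{main}

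\begin{lem}\label{key}
Let $c$ be a vertex that is not extremal, or an edge whose midpoint is not extremal in its hyperplane. Then $c$ is the intersection of the carriers containing it.
\end{lem}
\begin{proof}
Otherwise the intersection, being connected, contains an edge $f$ joining a vertex $v$ of $c$ to a vertex outside $c$. For every edge $e$ at $v$, we get
\[ c\cu C(e)\ \Longrightarrow\ f\cu C(e)\ \Longrightarrow\ e\in\St_v f \]
from \eqref{star}. If $c$ is a vertex, this applies to every edge $e$ at $v$, contradicting~(a). If $c$ is an edge, it applies to every $e\in\St_v c$, contradicting~(b).
\end{proof}

\begin{proof}[Proof of part~(1)]
Let $\W_v$ be the set of hyperplanes whose carrier contains the vertex $v$. It is a clique of $\C(X)$, finite by local finiteness. Every finite clique lies in some $\W_v$ by Helly's lemma, and $\W_v\cu\W_x$ implies $x=v$ by Lemma~\ref{key}. Hence $v\mapsto\W_v$ is a bijection from $X^{(0)}$ to the set of finite maximal cliques of $\C(X)$. The action of $\aut\C(X)$ on this set defines a homomorphism $\rho\colon\aut\C(X)\ra S(X^{(0)})$, with
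\begin{equation}\label{rho}
\W_{\rho(\phi)v}=\phi(\W_v).
\end{equation}
As $\W_{gv}=g\W_v$ for $g\in\aut X$, we have $\rho\circ\iota=\id_{\aut X}$.
\end{proof}

\begin{proof}[Proof of part~(2)]
Let $\phi\in\aut\C(X)$ and $g=\rho(\phi)$. Equation~\eqref{rho} says that $v\in C(\mf{w})$ if and only if $gv\in C(\phi\mf{w})$. So $g$ permutes the carriers:
\[ gC(\mf{w})=C(\phi\mf{w}). \]
By Lemma~\ref{key} and connectedness, \emph{the edges of $X$ are precisely the intersections of carriers that have two elements}. Therefore $g\in\aut X$.

It follows that $C(g\mf{w})=gC(\mf{w})=C(\phi\mf{w})$ for every hyperplane $\mf{w}$. Pick a vertex $v$ of this carrier, and edges $e,f$ at $v$ dual to $g\mf{w}$ and $\phi\mf{w}$. Then $\St_v e=\St_v f$ by \eqref{star}, so $e=f$ by~(b), and $g\mf{w}=\phi\mf{w}$. Thus $\iota(\rho(\phi))=\phi$, which together with part~(1) completes the proof.
\end{proof}

\section{Proof of the Proposition.}

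Let $X$ be finite-dimensional, with no extremal vertices. In Section~\ref{main}, local finiteness served only to show that $\aut\C(X)$ preserves the family $\{\W_v\}$. It therefore suffices to describe this family in terms of $\C(X)$ in another way. Given a finite clique $K$, let $K^{\perp}$ be the set of hyperplanes $\mf{u}$ such that $K\cup\{\mf{u}\}$ is a clique.

\begin{lem}
The sets $\W_v$ are exactly those sets $K^{\perp}$ that are cliques.
\end{lem}
\begin{proof}
Fix a vertex $v$ and a maximal clique $\sigma$ of $\lk v$, which is finite since $\dim X<\infty$. For each $e\in\sigma$, use (a) to choose an edge $e'\notin\St_v e$ at $v$. Let $K_v$ consist of the hyperplanes dual to the edges $e$ and $e'$, for $e\in\sigma$. No edge $f$ at $v$ lies in all their carriers: by \eqref{star} and the maximality of $\sigma$, we would have $f\in\sigma$, whereas $f\not\cu C(f')$. By connectedness, these carriers intersect in $v$ alone. Helly's lemma now gives $K_v^{\perp}\cu\W_v$. The reverse inclusion holds because $\W_v$ is a clique containing $K_v$.

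Conversely, suppose that $K^{\perp}$ is a clique. By Helly's lemma, $K\cu\W_v$ for some $v$, so $\W_v\cu K^{\perp}$. Then $K^{\perp}$ is a clique containing $K_v$, and hence $K^{\perp}\cu K_v^{\perp}=\W_v$.
\end{proof}

\begin{rmk}\label{example}
Let $X$ be the standard cube complex with vertex set $\bigoplus_{i\in\mathbb{N}}\Z$. Each edge at a vertex spans a square with all the other edges there except its opposite. By (a) and (b), neither $X$ nor its hyperplanes have extremal vertices. The hyperplanes are $\{x_i=t\}$, with $i\in\mathbb{N}$ and $t\in\Z+\frac12$, and adding $1$ to $t$ in all of them is an automorphism of $\C(X)$. It takes $\W_0$ to a clique that is not of the form $\W_v$, since $(1,1,\dots)$ is not a vertex. Thus $\iota$ is not surjective.
\end{rmk}

\end{document}
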